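# Maps between Bruhat–Tits buildings of classical groups in residue characteristic two

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathbf G=\mathbf U(h)$ be a symplectic, orthogonal or unitary group over a non-Archimedean local field $k_0$, quaternionic forms included. Let $\mathbf H$ be the centraliser of a rational Lie algebra element $\beta$ which generates a semisimple algebra. A map $j:\mathfrak B^1(\mathbf H,k_0)\to\mathfrak B^1(\mathbf G,k_0)$ of enlarged buildings is *compatible with the Lie algebra filtrations* (**CLF**) if the Moy–Prasad filtrations satisfy
$$\mathfrak h\cap\mathfrak g_{j(x),r}=\mathfrak h_{x,r}\qquad\text{for all }x\text{ and }r.$$

Broussous and Lemaire [BL] introduced such maps for $\mathrm{GL}_m(D)$. Broussous and Stevens [BS] constructed them for non-quaternionic classical groups in odd residue characteristic. Under the same hypothesis on the residue field, Skodlerack ([Sk1, Theorem 6.1], [Sk2]) treated all classical groups. He proved that an injective, affine, toral, equivariant CLF-map exists, and that it is unique up to translation. If the centre of $\mathbf H^0$ contains no split torus, the CLF-property alone determines it. For general groups, Landvogt [La] gives equivariant toral maps without control of the filtrations, and the CLF-property is known for tame twisted Levi subgroups [Ad, §1.9].

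We treat residue characteristic two, with no tameness assumption. Existence and uniqueness can both fail there, and we determine when. Over a finite extension of $\mathbb Q_2$ the results are the following.

- A CLF-map exists if and only if an explicit condition, chiefly inequalities between differents, holds for the ramified unitary factors of $\mathbf H$ of odd degree (Theorem 5.1). For instance, $\mathbf U_3\subset\mathbf{Sp}_6$ over $\mathbb Q_2$ has a CLF-map for $\mathbb Q_2(\sqrt{-1})$ and none for $\mathbb Q_2(\sqrt2)$.
- Uniqueness up to translation always holds for orthogonal and unitary groups. For symplectic groups we list the exceptions (Theorem 6.1).
- For every $\beta$ there is an injective, affine, toral, equivariant map which respects the filtrations up to a shift by the valuation of $2$. This constant is optimal (Theorem 3.2).

Together with [Sk1] this covers all local fields over which the groups of [Sk1] are defined. We also obtain existence and uniqueness theorems in characteristic two (Theorem 8.1).

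Sections 1 and 2 recall the groups and their buildings, and section 3 constructs the maps. Section 4 finds all points of the building of $\mathbf G$ which induce a given filtration on $\mathfrak h$, by reduction to a problem on a tree. Existence, uniqueness and torality follow in sections 5 to 7. Section 8 deals with characteristic two, and section 9 is a summary.

## General notation

1. Outside section 8, $k_0$ is a finite extension of $\mathbb Q_2$. We write $K$ for the completion of its maximal unramified extension and $\mathrm{Fr}$ for the Frobenius. Finite extensions of $K$ are totally ramified and, by Lang's theorem, $C_1$. So their anisotropic quadratic forms have dimension at most two, and norm maps between them are onto.
2. The valuation $\nu$ satisfies $\nu(k_0^\times)=\mathbb Z$ and is extended to all finite extensions of $K$. On $F\times F$ it is the minimum over the two coordinates.
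3. For a finite separable extension $M|F$, or for $M=F\times F$, we put
$$\delta(M|F):=\min_{a\ne0}\big(\nu(\operatorname{tr}a)-\nu(a)\big).$$
For a field $M$ with different $\mathfrak D$ this is $\nu(\mathfrak D)+\nu(\pi_M)-\nu(\pi_F)$, see [Se, III]. It vanishes exactly in the tame and split cases, and it is unchanged by unramified base change. If $M|F$ is quadratic, with conjugation $z\mapsto\bar z$ and norm $N$, then
$$\delta(M|F)=\min_{z\neq0}\big(\nu(z-\bar z)-\nu(z)\big)\le\nu(2).$$

## 1. Classical groups and centralisers

**Assumption 1.1.** $D$ is a central division algebra over $k$, with an involution whose fixed field in $k$ is $k_0$. The right $D$-vector space $V$ carries a non-degenerate signed hermitian form $h$, with adjoint involution $\sigma$ on $A=\operatorname{End}_D(V)$. We fix $\beta\in A$ with $\sigma(\beta)=-\beta$ and $k[\beta]$ semisimple, and put $\mathbf G=\mathbf U(h)$ and $\mathbf H=\mathbf G_\beta$.

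Either $D=k$, or $D$ is a quaternion algebra and $k=k_0$ [Sch, 10.2.2]. We put
$$\theta:=\nu(2)\ \text{ if }k=k_0,\qquad\theta:=\delta(k|k_0)\ \text{ otherwise.}$$

The algebra $k[\beta]$ is the product of its minimal $\sigma$-stable ideals $E_i$, the *blocks*. Let $1_i$ be the identity of $E_i$ and $F_i$ its field of $\sigma$-fixed elements. At most one block has $E_i=F_i$. On it $\beta$ vanishes, and we call it *null*. For the other blocks $E_i|F_i$ is a quadratic étale algebra, and we put
$$\delta_i:=\delta(E_i|F_i),\qquad m_i:=\min\big(\theta,\ \delta(F_i|k_0)\big).$$
The centraliser $B_i$ of $E_i$ in $1_iA1_i$ has rank $n_i^2$ over $E_i$, where $n_i$ is called the *degree* of the block. The group $\mathbf H$ is the product of the groups $\mathbf H_i=\operatorname{Res}_{F_i|k_0}\mathbf U(B_i,\sigma)$.

**Definition 1.2.** A block is *critical* if $E_i|F_i$ is a ramified quadratic field extension and $n_i$ is odd. If $\sigma$ is not symplectic, a block is *defective* in the following two cases:

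- it is critical and $F_i=k_0$;
- it is null, and either $n_i$ is odd or its discriminant extension is ramified.

Let $F|K$ be finite, and let $E$ be $F$ or a quadratic étale $F$-algebra. A *space over $E|F$* is a free $E$-module of finite rank with a non-degenerate form $f$. The form is hermitian if $E\ne F$, and symmetric or alternating if $E=F$. We put $q(v)=f(v,v)$. We put $b=f$ if $f$ is alternating, and $b(v,w)=q(v+w)-q(v)-q(w)$ otherwise.

With $K'=k\otimes_{k_0}K$ we have $A\otimes_{k_0}K=\operatorname{End}_{K'}(W)$ and $\mathbf G(K)=\mathrm U(f)$ for a space $(W,f)$ over $K'|K$. Each block decomposes into *$K$-blocks*, permuted transitively by $\mathrm{Fr}$, whose number is the inertia degree of $F_i|k_0$. They have the same invariants $n_i,\delta_i,m_i$. A $K$-block is null, split ($E=F\times F$) or ramified, and $W$ is the orthogonal sum of the corresponding subspaces $W_i$. Definition 1.2 applies to $K$-blocks too.

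## 2. The Bruhat–Tits building of a classical group

### 2.1 MM-norms

Let $W$ be any space over $E|F$. Norms on $W$ are written additively. For an $F$-norm $\alpha$ and an endomorphism $X$ we put
$$\|X\|_\alpha=\inf_{v\ne0}\big(\alpha(Xv)-\alpha(v)\big),\qquad\bar\alpha(v)=\inf_{w\ne0}\big(\nu(b(v,w))-\alpha(w)\big).$$
We have $\|XY\|\ge\|X\|+\|Y\|$, and $\alpha$ splits along an idempotent $\varepsilon$ if and only if $\|\varepsilon\|_\alpha\ge0$. We call $\alpha$ an *$E$-norm* if $\|z\|_\alpha\ge\nu(z)$ for all $z\in E$. Two norms have a common splitting basis [BT3, 1.26], which defines the segment between them. Duality $\alpha\mapsto\bar\alpha$ is an order reversing involution, and $\|\sigma X\|_\alpha=\|X\|_{\bar\alpha}$.

A norm is *minorant* if $\alpha\le\bar\alpha$ and $2\alpha\le\nu\circ q$. This can be tested on a splitting basis, so it is preserved by convex combinations and orthogonal sums. An *MM-norm* is a maximal minorant $E$-norm.

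A *Witt decomposition* is an orthogonal decomposition $W=P\perp L$, with $L$ anisotropic and $P$ written as a sum of pairs of dual isotropic lines. If $E$ is split, these are $F$-lines in the two eigenspaces of $E$.

**Theorem 2.1** (Bruhat–Tits [BT4, 2.9–2.12]; [BT3, 2.11] for split $E$). *The enlarged building of $\mathrm U(f)$ identifies affinely and equivariantly with the set of MM-norms. The apartment of a Witt decomposition consists of the $E$-norms $\alpha_P\oplus\alpha_L$, where $\alpha_P$ is self-dual and split by the lines, and $\alpha_L=\frac12\nu\circ q$.*

In the hermitian case our norms exceed those of [BT4] by the constant $\frac12\delta(E|F)$; see [Ya, §2] for a recent account of that case. The theorem also holds for the hyperbolic quadratic plane. Indeed, a minorant norm has a splitting basis $(e_1,w)$ with $w=e_{-1}+ae_1$, and it lies below the norm of the apartment with value $\alpha(w)$ at $e_{-1}$.

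If $L\ne0$, then $L$ is an $F$-line or $q|_L$ is the norm form of a ramified quadratic extension $M|F$. In the hermitian case $L\neq0$ means that $E$ is a field and the rank is odd, and then $M=E$. It follows that
$$\bar\alpha_L=\alpha_L+d,\quad\text{with } d=\nu(2)\text{ or }d=\delta(M|F)\text{ respectively.}\tag{2.1}$$
Since $d>0$, an MM-norm is self-dual if and only if $L=0$.

**Lemma 2.2.**

(a) *An MM-norm satisfies $\alpha=\min(\bar\alpha,\frac12\nu\circ q)$. So a subspace on whose non-zero vectors $\bar\alpha>\alpha$ is anisotropic.*

(b) *If $g\in\mathrm U(f)$ fixes an MM-norm $\alpha$, then $\alpha(gv-v)\ge\bar\alpha(v)$ for all $v$.*

(c) *Orthogonal summands of MM-norms are MM-norms. Let $\alpha_1\oplus\alpha_2$ be an orthogonal sum of minorant $E$-norms with $\alpha_1$ self-dual. Then every minorant norm above it has the form $\alpha_1\oplus\gamma_2$. In particular the sum is an MM-norm if $\alpha_2$ is.*

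**Proof:** (a) and (b) are trivial if $f$ is alternating, so we exclude that case for them.

(a) The inequality $\le$ is clear. Let $v=v_P+v_L$ satisfy $\bar\alpha(v)\ge r$ and $\nu q(v)\ge2r$. Then $\alpha(v_P)\ge r$, so $q(v_L)=q(v)-q(v_P)$ has valuation at least $2r$. Thus $\alpha(v)\ge r$.

(b) Put $w=gv-v$. Then $\bar\alpha(w)\ge\bar\alpha(v)$, and $q(w)=-b(v,w)$ has valuation at least $\bar\alpha(v)+\alpha(w)$. Now apply (a) to $w$.

(c) The first assertion is clear. A minorant $\gamma\ge\alpha_1\oplus\alpha_2$ satisfies $\gamma\le\bar\gamma\le\alpha_1\oplus\bar\alpha_2$. Hence $\gamma(v_1+v_2)\le\alpha_1(v_1)=\gamma(v_1)$, and $\gamma$ splits. q.e.d.

Let $\gamma$ be a minorant norm which splits along an orthogonal sum $P\perp L$ and is self-dual on $P$. For $Z:P\to L$ we have $\|\sigma Z\|_\gamma=\|Z\|_{\bar\gamma}\ge\|Z\|_\gamma$, and so
$$\|Z-\sigma Z\|_\gamma=\|Z\|_\gamma.\tag{2.2}$$

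### 2.2 Lie algebra filtrations

We use the original filtration of [MP], as [Sk1] does. Let $x$ lie in the apartment of a maximal split torus of $\mathrm U(f)$, with connected centraliser $T$. Then $\mathfrak g_{x,r}=\mathfrak t_r\oplus\bigoplus_a\mathfrak g_{a,x,r}$, where:

- $\mathfrak t_r$ is defined by $\nu(d\chi(X))\ge r$ for all absolute characters $\chi$ of $T$;
- $\mathfrak g_{a,x,0}$ is the image in $U_a/U_{2a}=\mathfrak g_a$ of the fixator of $x$ in the root group $U_a$;
- $\mathfrak g_{a,x,r}$ depends only on $r-a(x)$.

The following comparison is due to Lemaire [Le]. We verify it because conventions matter in the wild case.

**Lemma 2.3.** *If $\alpha$ is the MM-norm of $x$, then $\mathfrak g_{x,r}=\{X\in\mathfrak g:\|X\|_\alpha\ge r\}$.*

**Proof:** The norm $\|\cdot\|_\alpha$ splits along the weight spaces. On $\mathfrak t$ it is the least valuation of an eigenvalue, and the weights of $W$ generate the character group. For $X\in\mathfrak g_a$ the number $\|X\|_\alpha-a(x)$ is constant on the apartment, so it suffices to treat $r=0$.

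This case is clear when $U_a=1+\mathfrak g_a$. For the remaining roots $X=Z-\sigma Z$, where $Z$ maps an isotropic line $Ee$ to $L$. The elements of $U_a$ above $X$ are the $1+X+Y$, where $Y$ maps $Ee$ to the dual line and $b(e,Ye)=-q(Ze)$. Such an element fixes $\alpha$ if and only if $\|X\|\ge0$ and $\|Y\|\ge0$. By self-duality on $P$ we can choose $Y$ with $\alpha(Ye)=\nu q(Ze)-\alpha(e)$. Then $\|Y\|=2\|Z\|=2\|X\|$ by (2.2). q.e.d.

### 2.3 Descent

Now let $W$ be the space of $\mathbf G$ over $K'|K$. By Skolem–Noether, $\mathrm{Fr}$ acts on $A\otimes K$ as conjugation by a semilinear similitude $\Phi$ of $W$, with multiplier $\mu$ say. We let it act on norms by $\gamma\mapsto\gamma\circ\Phi^{-1}+\frac12\nu(\mu)$.

This action commutes with duality and preserves MM-norms. Its orbits are bounded, because a power of $\mathrm{Fr}$ acts through the coordinates in a suitable basis. It is therefore the Galois action on $\mathfrak B^1(\mathbf G,K)$. By unramified descent [BT2, 5.1] its fixed points, called *rational*, form $\mathfrak B^1(\mathbf G,k_0)$. The filtration over $k_0$ consists of the $\mathrm{Fr}$-fixed points of the filtration over $K$, and it spans the latter.

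## 3. Equivariant maps between the buildings

We first transfer forms as in [BS, §5]. Consider a non-null $K$-block $E|F$. Fix a uniformiser $\pi$ of $F$, and let $\lambda:F\to K$ be the coefficient of $1$ in the basis $1,\pi,\dots,\pi^{[F:K]-1}$. For $a\in F^\times$,
$$\nu\lambda(a)\ge\nu(a),\quad\text{with equality if and only if }\nu(a)\in\mathbb Z.\tag{3.1}$$
Choose $\xi\in E^\times$ with $\bar\xi=-\xi$. Put $\zeta=\xi$ if $\sigma$ is symplectic and $\zeta=1$ otherwise. There is a unique hermitian form $f_i$ on $W_i$ over $E|F$ with
$$b(v,w)=\lambda\operatorname{tr}\big(\zeta f_i(v,w)\big),$$
and $\mathbf H_i(K)=\mathrm U(f_i)$. If $\sigma$ is not symplectic, then $q(v)=\lambda f_i(v,v)$. By (3.1), an $F$-norm has the same dual for $b$ as for $\operatorname{tr}(\zeta f_i)$.

For a point $x_i$ of the building of $\mathrm U(f_i)$, let $\alpha_{x_i}$ be its MM-norm plus $\frac12\nu(\zeta)$. This shift turns duality for $\operatorname{tr}f_i$ into duality for $b$. On the null block we take the MM-norm itself. For $x=(x_i)\in\mathfrak B^1(\mathbf H,K)$ put $\alpha_x=\bigoplus\alpha_{x_i}$.

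The norm $\alpha_x$ is a minorant $K'$-norm on $W$, in general not maximal. It satisfies Lemma 2.2(b) for $g\in\mathbf H(K)$, and
$$\mathfrak h_{x,r}=\{X\in\mathfrak h:\|X\|_{\alpha_x}\ge r\}.$$
The map $x\mapsto\alpha_x$ is injective, affine and equivariant. Its image does not depend on $\pi$ or $\xi$, so it is stable under $\mathrm{Fr}$. As in 2.3, this gives the Galois action on $\mathfrak B^1(\mathbf H,K)$.

An apartment of $\mathbf H$ is given by Witt decompositions $W_i=P_i\perp L_i$. Put $P=\bigoplus P_i$ and $L=\bigoplus L_i$. On this apartment
$$\alpha_x=\alpha_x|_P\oplus\alpha^0,$$
where $\alpha_x|_P$ is self-dual and the norm $\alpha^0$ on $L$ is independent of $x$. We have $L_i\ne0$ exactly for the critical blocks and a defective null block.

**Proposition 3.1.** *Let $x_0\in\mathfrak B^1(\mathbf H,K)$, and let $y_0\ge\alpha_{x_0}$ be an MM-norm. There is a unique affine $\mathbf H(K)$-equivariant map $j:\mathfrak B^1(\mathbf H,K)\to\mathfrak B^1(\mathbf G,K)$ with $j(x_0)=y_0$ and $j(x)\ge\alpha_x$ for all $x$. It is injective, and on an apartment through $x_0$*
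$$j(x)=\alpha_x|_P\oplus y_0|_L.\tag{3.2}$$
*If $x_0$ and $y_0$ are rational, then $j$ commutes with $\mathrm{Fr}$.*

**Proof:** By Lemma 2.2(c), formula (3.2) defines MM-norms and gives $y_0$ at $x_0$. If $g\in\mathbf H(K)$ fixes $x$ and $\alpha_x\le\gamma\le\bar\alpha_x$, then
$$\gamma(g^{\pm1}v-v)\ge\alpha_x(g^{\pm1}v-v)\ge\bar\alpha_x(v)\ge\gamma(v).$$
So $g$ fixes $\gamma$, and in particular it fixes $j(x)$.

If $g$ stabilises the Witt decompositions, then $1_P\oplus g|_L$ lies in $\mathbf H(K)$ and fixes $x_0$. It therefore fixes $y_0$, which gives $j(gx)=gj(x)$. Conjugate points of an apartment are conjugate under the normaliser of its torus [BT1, 7.4.8]. Hence (3.2) extends to an equivariant map. It is affine and injective because any two points lie in an apartment.

By Lemma 2.2(c), any map as in the statement has the form $\alpha_x|_P\oplus\gamma_x$ on the apartment. Here $\gamma_x$ is affine in $x$. It is also invariant under the split torus, which acts trivially on $L$ and by a lattice of translations on the apartment. So $\gamma_x$ is constant. This proves uniqueness, and uniqueness applied to $\mathrm{Fr}\circ j\circ\mathrm{Fr}^{-1}$ proves the last assertion. q.e.d.

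For rational $x_0$ and $y_0$ we call the restriction $\mathfrak B^1(\mathbf H,k_0)\to\mathfrak B^1(\mathbf G,k_0)$ of $j$ a *standard map*. Standard maps are injective, affine and $\mathbf H(k_0)$-equivariant. They are toral by section 7.

**Theorem 3.2.** *Standard maps exist for every $\beta$, and they satisfy*
$$\mathfrak h_{x,r+\nu(2)}\subseteq\mathfrak h\cap\mathfrak g_{j(x),r}\subseteq\mathfrak h_{x,r-\nu(2)}.$$
*For every $k_0$ there is a pair $(\mathbf G,\beta)$ for which no map satisfies this with a smaller constant.*

**Proof:** Take a rational $x_0$. Minorant norms above $\alpha_{x_0}$ lie below $\bar\alpha_{x_0}$, so Zorn's lemma gives an MM-norm among them. The MM-norms above $\alpha_{x_0}$ form a closed, bounded, convex, $\mathrm{Fr}$-stable set. By the Bruhat–Tits fixed point lemma it contains a rational $y_0$. The inclusions follow from $\alpha_x\le j(x)\le\bar\alpha_x\le\alpha_x+\nu(2)$.

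For optimality let $M=k_0(\varpi)$, with $\varpi^2$ a uniformiser of $k_0$, so that $\delta(M|k_0)=\nu(2)$. Take $V=M\oplus M$ with $q=N\perp(-N)$, and $\beta=(\varpi,0)$. The building of $\mathbf H$ is a point $x$, and $\beta\in\mathfrak h_{x,1/2}$.

An MM-norm $\gamma$ is self-dual because $q$ is hyperbolic, and $\gamma\le\nu$ on the first summand. Put $r=\|\beta\|_\gamma$. For $w=(w_1,w_2)$ we get $\gamma(w)+r\le\gamma(\beta w)\le\nu(w_1)+\frac12$. So for $v\neq0$ in the first summand
$$\nu b(v,w)\ge\nu(v)+\nu(w_1)+\nu(2)\ge\nu(v)+\gamma(w)+r-\tfrac12+\nu(2).$$
Since $\bar\gamma(v)=\gamma(v)\le\nu(v)$, this forces $r\le\frac12-\nu(2)$. q.e.d.

## 4. Extensions of a point

We work over $K$. Fix $x\in\mathfrak B^1(\mathbf H,K)$ and an apartment through it, and put $\alpha=\alpha_x$. An *extension* of $x$ is an MM-norm $\gamma$ which induces the filtration of $x$, that is,
$$\|X\|_\gamma=\|X\|_\alpha\quad\text{for all }X\in\mathfrak h.$$
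We use the same term with $W_i$ or $L_i$ in place of $W$. By 2.3, a map over $k_0$ is CLF if and only if it sends each point to an extension. A *translation* of the enlarged building of $\mathbf H$, over $K$ or $k_0$, is the action of a real cocharacter of the maximal split central torus of $\mathbf H^0$.

### 4.1 Factorisation

The idea of multiplying skew elements is taken from [BS, §11] and [Sk1, §4.1]. We have to do without division by $2$.

**Lemma 4.1.** *An MM-norm $\gamma$ extends $x$ if and only if $\gamma=\bigoplus\gamma_i$, where each $\gamma_i$ extends $x_i$. Each $\gamma_i$ is then an $F_i$-norm.*

**Proof:** Let $\gamma$ extend $x$. For a non-null block and $a\in F_i^\times$, the elements $a\xi$ and $\xi^{-1}$ of $E_i$ lie in $\mathfrak h$. Their product gives $\|a1_i\|_\gamma\ge\nu(a)$. As there is at most one null block, $\gamma$ splits into $F_i$-norms. These are MM-norms by Lemma 2.2(c). The rest is clear. q.e.d.

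**Lemma 4.2.**

(a) *Suppose the block is null, or split with $n_i\ge2$, or ramified with $n_i$ even. Then the extensions of $x_i$ are the $\alpha_{x_i'}$ with $x_i'$ a translate of $x_i$.*

(b) *Suppose the block is critical with $n_i\ge3$. Then the extensions of $x_i$ are the norms $\alpha|_{P_i}\oplus\gamma^0$, where $\gamma^0$ is an extension on $L_i$ with $\inf(\gamma^0-\alpha^0)=0$.*

**Proof:** The norms in (a) are clearly extensions. Let $\gamma$ be any extension of $x_i$.

**Case 1:** The block is null. Then $\gamma$ and $x_i$ lie in a common apartment. The filtration of $\mathfrak g_a$ determines the value of the root $a$, so the two points differ by a translation.

In the other cases choose dual generators $e_{\pm l}$ of the isotropic lines. Let $\varepsilon_{l,p}$ be the matrix unit sending $e_p$ to $e_l$.

**Case 2:** The block is split. For $l,p>0$ the elements $X_{l,p}=\varepsilon_{l,p}-\varepsilon_{-p,-l}$ lie in $\mathfrak h$. For $l\ne p$ we have $X_{l,l}X_{l,p}X_{p,l}=\varepsilon_{l,l}$, and the norms of the three factors add up to $0$. So $\gamma$ splits along $\varepsilon_{l,l}$ and along $\varepsilon_{-l,-l}=\varepsilon_{l,l}-X_{l,l}$. On $Fe_{\pm l}$ the difference $\gamma-\alpha$ is a constant $c_{\pm l}$. The $X_{l,p}$ give $c_l=c_p$. Since $W_i$ is hyperbolic, $\gamma$ is self-dual, which gives $c_{-l}=-c_l$.

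**Case 3:** The block is ramified. Then $\mathfrak h$ contains $\xi\varepsilon_{l,-l}$ and $\xi^{-1}\varepsilon_{-l,l}$. Their norms are opposite and their product is $\varepsilon_{l,l}$, so $\gamma$ splits along the Witt decomposition. Multiplying $z\varepsilon_{l,l}-\bar z\varepsilon_{-l,-l}\in\mathfrak h$ by $\varepsilon_{l,l}$ shows that $\gamma$ is an $E$-norm on $Ee_l$. So it equals $\alpha+c_l$ there. The element $\xi\varepsilon_{l,-l}$ gives $c_l=c_{-l}$, and self-duality on the hyperbolic space $P_i$ gives $c_l=-c_{-l}$. Thus $\gamma=\alpha|_{P_i}\oplus\gamma^0$ with $\gamma^0$ an MM-norm on $L_i$. This finishes (a).

Every norm of this form is an MM-norm. Both $\|\cdot\|_\gamma$ and $\|\cdot\|_\alpha$ split along
$$\mathfrak h_i=\mathfrak u(P_i)\oplus\mathfrak u(L_i)\oplus\{Z-\sigma Z:Z\in\operatorname{Hom}_E(P_i,L_i)\},$$
and they agree on the first summand. A map $Z\ne0$ sends each line $Ee_l$ to zero or onto $L_i$. Hence $\|Z\|_\gamma=\|Z\|_\alpha+\inf(\gamma^0-\alpha^0)$, and (b) follows from (2.2). q.e.d.

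### 4.2 Linear forms on squares

For $u\in F^\times$ put
$$\psi(u):=\inf_{a\in F^\times}\big(\nu\lambda(ua^2)-\nu(ua^2)\big)\ge0.$$

**Lemma 4.3.** *Let $0\le m\le\nu(2)$. There is a $u$ with $\psi(u)\ge m$ if and only if $\delta(F|K)\ge m$.*

**Proof:** We may assume $m>0$. Let $\sum_{l=0}^nc_l\pi^l=0$ be the Eisenstein equation of $\pi$, and put $w_l=\nu(c_l\pi^l)-1$. Then $w_0=w_n=0$. The other $w_l$ are positive, and the finite ones among them are distinct. Differentiating the Eisenstein polynomial gives $\delta(F|K)=\min_{l\ge1}(\nu(l)+w_l)$. So $\delta(F|K)\ge m$ if and only if $w_l\ge m$ for all odd $l$.

For $p\in\mathbb Z$ put $y_p=\nu\lambda(u\pi^p)-\nu(u\pi^p)\ge0$. In the relation
$$\sum_lc_l\,\lambda(u\pi^{p+l})=0$$
the $l$-th term has valuation $w_l+y_{p+l}$, up to a constant independent of $l$.

Suppose $\psi(u)\ge m$. Then $y_p\ge m$ for all even $p$. By (3.1), $y_p$ vanishes on one residue class modulo $n$. So $n$ is even and this class is odd. Choose the odd $l$ with least $w_l$, and an even $p$ with $y_{p+l}=0$. If $w_l<m$, the $l$-th term of the relation has smaller valuation than all the others, which is impossible.

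Conversely, suppose $w_l\ge m$ for all odd $l$. Then $n$ is even. Choose $u$ such that $a\mapsto\lambda(ua)$ is the coefficient of $\pi$. Then $y_0,y_2,\dots,y_{n-2}$ are infinite. The relation gives $y_{p+n}\ge\min_{l<n}(w_l+y_{p+l})$, so by induction $y_p\ge m$ for all even $p\ge0$. For $a=\sum_{p<n}a_p\pi^p$ the mixed terms of $a^2$ carry a factor $2$. Hence $\psi(u)\ge m$. q.e.d.

### 4.3 Degree one

It remains to treat a split block of degree one and the line $L_i$ of a critical block. We identify such a space with $E$, equipped with $f_i(v,w)=\bar vw$. Its Lie algebra is $F\xi$. Put $\delta=\delta(E|F)$. Let $\tau$ be a uniformiser of $E$, or $(1,0)$ if $E$ is split, and put $t=\nu(\tau)$. For $a,a'\in F$ we have
$$\nu(a+a'\tau)=\min(\nu(a),\nu(a')+t),\qquad\nu(\tau-\bar\tau)=t+\delta.$$

The $F$-norms on $E$ modulo constants form the tree $\mathcal T$ of $\mathrm{SL}_2(F)$, with distance $\sup(\gamma-\gamma')-\inf(\gamma-\gamma')$. The classes of $E$-norms form its *core* $\mathcal C$, which is a point if $E$ is a field and a line otherwise.

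For $v\in E^\times$ and $s\ge0$, let $\gamma_{v,s}$ be the $F$-norm split by $(v,\tau v)$ with
$$2\gamma_{v,s}(v)=\nu(\zeta Nv)+\delta+s,\qquad\gamma_{v,s}(\tau v)=\gamma_{v,s}(v)+t-s.$$
From $\tau^2=\operatorname{tr}(\tau)\tau-N\tau$ we get $\|\tau\|=t-s$. Evaluation at $v$ then shows $\|a+a'\tau\|=\min(\nu(a),\nu(a')+t-s)$, that is,
$$\|z\|_{\gamma_{v,s}}=\min\big(\nu(z),\ \nu(z-\bar z)-\delta-s\big)\qquad(z\in E).\tag{4.1}$$
In particular $\gamma_{v,0}$ is an $E$-norm. As $\|\tau\|$ is $1$-Lipschitz on $\mathcal T$, the number $s$ is the distance from $\gamma_{v,s}$ to $\mathcal C$.

*Every class outside $\mathcal C$ contains some $\gamma_{v,s}$.* Indeed, a norm $\gamma$ in such a class has $\|\tau\|_\gamma=t-s$ with $s>0$, and this value is attained at some $v$. Suppose $(v,\tau v)$ is not a splitting basis. Then $\gamma((\tau-a)v)>\gamma(v)+t-s$ for some $a\in F$ of valuation $t-s$. Since $\|\bar\tau-a\|_\gamma\ge t-s$, we get $\nu N(\tau-a)>2(t-s)$. This contradicts $\nu(a)<t$.

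If $E$ is a field, then $\alpha^0=\nu+\frac12\nu(\zeta)$ is also split by $(v,\tau v)$, and so
$$\inf(\gamma_{v,s}-\alpha^0)=\tfrac12(\delta-s).\tag{4.2}$$

**Proposition 4.4.** *The extensions in degree one are the following.*

(a) *If $\sigma$ is symplectic: the self-dual representatives of the classes at distance $s\le\nu(2)-\delta$ from $\mathcal C$.*

(b) *If the $K$-block is defective: the norm $\alpha^0$ only.*

(c) *Otherwise: the $\gamma_{v,s}$ with $\delta\le s\le\theta-\delta$ and $\psi(Nv)\ge\delta+s$, and for split $E$ also the self-dual $E$-norms.*

*In case (c) a value $s$ occurs if and only if $\delta\le s\le m_i-\delta$. If moreover $E$ is a field, at most one extension has $s=\delta$.*

**Proof:** In case (b) the $K$-space is anisotropic, and $\alpha^0$ is its only MM-norm. In the other cases it is isotropic.

An extension is an MM-norm which is an $F$-norm with $\|\xi\|=\nu(\xi)$. By (4.1) this equality means $s\le\nu(2)-\delta$. For $K'\ne K$, being a $K'$-norm means $s\le\theta-\delta$. So in all cases the two requirements amount to $s\le\theta-\delta$, which we now assume.

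The alternating form $\operatorname{tr}(\xi f_i)$ has valuation $\nu(\xi Nv)+t+\delta$ at $(v,\tau v)$. So the dual of $\gamma_{v,s}$ for this form is $\gamma_{v,s}+\nu(\xi)-\nu(\zeta)$. Multiplication by $\xi$ shifts $\gamma_{v,s}$ by $\nu(\xi)$. Hence $\gamma_{v,s}$ is self-dual for $b$.

A minorant norm in its class is $\gamma_{v,s}-c$ with $c\ge0$, and Lemma 2.2(a) forces $c=0$ for an MM-norm. Conversely a self-dual minorant norm is maximal. The same applies to the classes in a split core, whose self-dual representatives are the $\alpha_{x'}$. This proves (a).

In case (c) it remains to test $2\gamma_{v,s}\le\nu\circ q$ on $Fv$ and $F\tau v$, where $q=\lambda\circ N$. On $Fv$ this says $\psi(Nv)\ge\delta+s$. On $F\tau v$ it is automatic if $E$ is split, and it says $\psi(N(\tau v))\ge\delta-s$ if $E$ is a field. In that case $N\tau$ is a uniformiser of $F$, so by (3.1) one of $\psi(Nv)$ and $\psi(N(\tau v))$ is zero. As $\delta>0$, the first condition forces it to be the latter, and the second condition becomes $s\ge\delta$.

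The range of $s$ now follows from Lemma 4.3 and the surjectivity of $N$. Finally, the extensions form a convex subset of $\mathcal T$. If $E$ is a field, the segment between two distinct points with $s=\delta$ contains points with $s<\delta$. So there is at most one such extension. q.e.d.

**Lemma 4.5.** *Let $\sigma$ be symplectic and $x$ rational. Consider a block over $k_0$ which is critical or of degree one. For a suitable apartment through $x$, the Frobenius acts on the product of the trees $\mathcal T$ of the $K$-blocks above it, and it has a fixed point with $s=0$.*

*If $F_i$ does not split $D$, there is no other fixed point. If $F_i$ splits $D$, then for each $s>0$ there are at least two fixed points all of whose coordinates have distance $s$ from the core.*

**Proof:** If $n_i=1$, put $\varepsilon=1_i$. Otherwise $B_i$ is a matrix algebra over $E_i$, and $\sigma$ belongs to a hermitian form of odd dimension, whose anisotropic part is a line. So a Witt decomposition over $k_0$ whose apartment contains $x_i$ remains one over $K$. Let $\varepsilon$ be the projection onto its anisotropic line.

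The centraliser $Q$ of $F_i$ in $\varepsilon A\varepsilon$ is a quaternion algebra over $F_i$, Brauer equivalent to $D\otimes_kF_i$. The product of the trees is the building of $\operatorname{Res}_{F_i|k_0}\mathrm{SL}_1(Q)$ over $K$. By unramified descent its fixed set is a point if $Q$ is a division algebra, and a thick tree otherwise.

The projection onto the product of the cores commutes with $\mathrm{Fr}$, and $\mathrm{Fr}$ permutes the factors transitively. So the fixed set meets this product in a point or a line, and $s$ measures the distance to that intersection. q.e.d.

## 5. Maps compatible with the Lie algebra filtrations

**Theorem 5.1.** *The following statements are equivalent.*

1. *Some point of $\mathfrak B^1(\mathbf H,k_0)$ has an extension in $\mathfrak B^1(\mathbf G,k_0)$.*
2. *Some standard map is a CLF-map.*
3. *Condition* (S) *holds if $\sigma$ is symplectic, and condition* (O) *holds if $\sigma$ is orthogonal or unitary:*

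   (S) *For every critical block with $n_i\ge3$, we have $2\delta_i\le\nu(2)$ and $F_i$ splits $D$.*

   (O) *At most one block is defective, and every critical block with $F_i\ne k_0$ satisfies $2\delta_i\le m_i$.*

**Proof:** The implication 2 ⇒ 1 is trivial.

1 ⇒ 3. Let $\gamma$ be a rational extension of a rational point. Suppose $\sigma$ is symplectic, and take a critical block with $n_i\ge3$. Lemma 4.2(b) and (4.2) give $s=\delta_i>0$. Then Proposition 4.4(a) and Lemma 4.5 give (S).

Suppose $\sigma$ is not symplectic. For a defective $K$-block we have $\gamma=\alpha^0$ on $L_i$, by Lemma 4.2 and Proposition 4.4(b). By (2.1) and Lemma 2.2(a) the sum of these $L_i$ is anisotropic, so its $K$-dimension is at most two. A critical block contributes two and the null block at least one. Hence at most one $K$-block is defective.

In particular at most one block over $k_0$ is defective. Moreover, a critical block with $F_i\ne k_0$ cannot have $F_i|k_0$ unramified, since it would produce several defective $K$-blocks. So Proposition 4.4(c) applies to it and gives $2\delta_i\le m_i$.

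3 ⇒ 2. Take a rational $x_0$ and an apartment through it, as in Lemma 4.5 if $\sigma$ is symplectic. On each $L_i\ne0$ choose an extension $\gamma_i^0$ as follows.

- If $\sigma$ is symplectic, take $\mathrm{Fr}$-fixed families with $s=0$ for $n_i=1$ and $s=\delta_i$ for $n_i\ge3$.
- Otherwise take $\alpha^0$ on the defective block, and the unique extension with $s=\delta_i$ on the others.

By (4.2) we have $\gamma_i^0\ge\alpha^0$. At most one of these norms is not self-dual. So $y_0=\alpha_{x_0}|_P\oplus\bigoplus\gamma_i^0$ is an MM-norm above $\alpha_{x_0}$, by Lemma 2.2(c).

By Lemmas 4.1 and 4.2, the map (3.2) sends each point of the apartment to an extension. By equivariance the same holds on the whole building.

Finally, $y_0$ is rational. In the symplectic case this holds by construction. In the other cases it holds because $y_0$ is the only extension of $x_0$ above $\alpha_{x_0}$, by (4.2) and Proposition 4.4. q.e.d.

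Without critical blocks the conditions are empty and $j(x)=\alpha_x$. The example in the introduction follows from $\delta(\mathbb Q_2(\sqrt{-1})|\mathbb Q_2)=\frac12$ and $\delta(\mathbb Q_2(\sqrt2)|\mathbb Q_2)=1$.

**Remark 5.2.** Other filtrations of wild tori are in use, such as the minimal congruent one of [KP]. No such change restores existence in general. Let $D$ be the quaternion division algebra, $V=D^3$ and $h(v,w)=\sum\bar v_lw_l$. Let $\beta$ be left multiplication by a pure quaternion generating a ramified field $E$.

Suppose a rational $\gamma$ induces the filtration of $x$ on the root spaces alone. As in Case 3 of Lemma 4.2, it splits into three $K$-planes. On each of them $\mathrm{Fr}$ fixes only the class of $E$-norms, as in Lemma 4.5 with $Q=D$. So $\gamma|_P=\alpha_x|_P$ and $s=0$. By (4.2) the filtrations of the short root spaces then differ by $\delta_i/2>0$, a contradiction.

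## 6. Uniqueness results

Assume that the conditions of Theorem 5.1 hold, and let $j$ be the map constructed in its proof. Call a block *mobile* if $\sigma$ is symplectic, the block is critical or of degree one, $\delta_i<\nu(2)$, and $F_i$ splits $D$. By (S), a critical block with $n_i\ge3$ in a symplectic group is mobile.

**Theorem 6.1.** *If no critical block is mobile, every affine $\mathrm Z(\mathbf H^0(k_0))$-equivariant CLF-map is the composite of $j$ with a translation of $\mathfrak B^1(\mathbf H,k_0)$. If some critical block is mobile, there are two standard CLF-maps which do not differ by a translation.*

**Proof:** Suppose a critical block is mobile. In the proof of Theorem 5.1 we may then choose a different fixed family, by Lemma 4.5. We take $s=\delta_i$ if $n_i\ge3$, and $0<s\le\min(\delta_i,\nu(2)-\delta_i)$ if $n_i=1$. This changes $j(x_0)|_L$, which a translation does not do.

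Now suppose no critical block is mobile. Let $j'$ be a map as in the theorem, and put $\gamma=j'(x)$. We claim that $\gamma=j(x+\omega(x))$ for a translation $\omega(x)$. By section 4, only the following blocks, all of degree one, need an argument.

**Case 1:** The block is critical and $\sigma$ is symplectic. As the block is not mobile, Proposition 4.4(a) or Lemma 4.5 gives $s=0$.

**Case 2:** The block is critical and not defective, and $\sigma$ is not symplectic. Then $\delta_i<\nu(2)$ by (O). For a uniformiser $\tau$ of $E_i$, both $\tau-\bar\tau$ and $\tau+\bar\tau=2\tau-(\tau-\bar\tau)$ have valuation $\nu(\tau)+\delta_i$. So $z=\tau/\bar\tau$ satisfies $\nu(z-\bar z)=2\delta_i$. This bounded central element fixes $x$, and hence $\gamma$. By (4.1) we get $s\le\delta_i$, which determines the extension by Proposition 4.4.

**Case 3:** $E_i|F_i$ is an unramified field extension. Take a root of unity $z\ne1$ in $E_i$ of odd order and norm one. It fixes $\gamma$, and $\nu(z-\bar z)=0$. By (4.1) we get $s=0$.

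**Case 4:** $E_i=F_i\times F_i$. The central element $z=(\pi_{k_0},\pi_{k_0}^{-1})$ acts on the building of $\mathbf H$ by a translation. So $\gamma$ is the midpoint of $z^{-1}\gamma$ and $z\gamma$. On each tree $z$ is hyperbolic with axis $\mathcal C$, so $s=0$.

This proves the claim. The point $x+\omega(x)$ is rational, because $j$ is injective and commutes with $\mathrm{Fr}$.

We conclude as in [Sk1]. The function $\omega$ is affine and invariant under the centre, so it is constant along translations. It thus descends to the reduced building, a product of thick Euclidean buildings. Affine functions on a thick Euclidean building are constant [Sk1, §4.4]. q.e.d.

**Theorem 6.2.** *Consider the following property: every rational extension of a rational point $x$ is $j(x')$ for a translate $x'$ of $x$.*

1. *If $\sigma$ is symplectic, it holds if and only if no block is mobile.*
2. *Otherwise it holds if $2\delta_i\ge m_i$ for every non-null block of degree one. This condition is necessary and sufficient for the same property over $K$.*

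**Proof:** By Lemmas 4.1 and 4.2, two extensions differ, apart from translations, only on the spaces of section 4.3. By Lemma 2.2(c), a self-dual summand on such a space can be replaced by any other extension. In the symplectic case the assertion now follows from Proposition 4.4(a) and Lemma 4.5.

In the other cases there is no freedom on defective blocks, nor on critical blocks with $n_i\ge3$, where $s=\delta_i$. On the remaining blocks of degree one, $s$ runs through $[\delta_i,m_i-\delta_i]$. The translates of $j(x)$ give exactly the extensions with $s=\delta_i$. q.e.d.

If the property holds and the centre of $\mathbf H^0$ contains no split torus, then $j$ is the only CLF-map. The property can fail without ramification. For the unramified elliptic torus of $\mathrm{SL}_2(\mathbb Q_2)$, the extensions form a ball of radius one.

## 7. Torality

A map is *toral* if each maximal split torus $S$ of $\mathbf H$ lies in a maximal split torus of $\mathbf G$ whose apartment contains the image of the apartment of $S$.

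**Proposition 7.1.** *Standard maps are toral.*

**Proof:** We first work over $K$. By equivariance it suffices to treat the apartment in (3.2). On each isotropic line of $P$ the norms $\alpha_x$ differ by constants, so they have a common splitting into lines for $K'|K$. Take the dual splitting on the dual line, and add a Witt decomposition of $L$ whose apartment contains $y_0|_L$.

This gives a Witt decomposition of $W$ whose apartment contains the image. Its torus contains the given one, which acts by scalars from $K$ on the lines of $P$ and trivially on $L$.

Now let $S$ be a maximal $k_0$-split torus of $\mathbf H$. Its apartment lies in that of a maximal $K$-split torus containing $S$. By the first part its image lies in the building of the Levi subgroup $\mathrm Z_{\mathbf G^0}(S)$ over $K$. Being rational, the image lies in the building of this group over $k_0$.

Choose an apartment of the latter building through one image point. Its torus contains $S$, and it is convex and $S(k_0)$-stable. It therefore contains the whole image, because the apartment of $S$ is the convex hull of an $S(k_0)$-orbit. q.e.d.

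## 8. Generalisation to characteristic two

Let $k_0$ have characteristic two, so that $\nu(2)=\infty$. Let $\mathbf G$ be the smooth isometry group of a trace-valued hermitian form or of a pseudo-quadratic form as in [BT4], with $h$ non-degenerate. Over $K$, quadratic forms $q$ with non-degenerate polar form $b$ replace the symmetric forms of section 1. Section 2 is unchanged.

Let $\beta\in\operatorname{Lie}(\mathbf G)(k_0)$ generate a separable algebra. If $k=k_0$, then $\sigma$ is trivial on $k[\beta]$, and each $\mathbf H_i$ comes from a symplectic or orthogonal group over $F_i=E_i$. In the orthogonal case let $M_i|F_i$ be its discriminant algebra, and call the block *critical* if $M_i|F_i$ is ramified.

**Theorem 8.1.** *Statements 1 and 2 of Theorem 5.1 are equivalent. They hold*

- *always, in the symplectic case;*
- *if and only if* (O) *holds, in the unitary case;*
- *in the orthogonal case, if and only if at most one critical block has $F_i=k$, and every critical block with $F_i\ne k$ has $n_i=2$ and $2\delta(M_i|F_i)\le\delta(F_i|k)$.*

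*In all cases, affine $\mathrm Z(\mathbf H^0(k_0))$-equivariant CLF-maps are unique up to translation.*

**Proof:** **Case 1:** $k\ne k_0$. Take $\xi=1$. The identity $q(v)=\lambda f_i(v,v)$ follows from $q(v)=b(v,zv)$, where $z\in K'$ has trace one. The unitary case of Proposition 3.1 and of sections 4 to 7 uses the characteristic nowhere else.

**Case 2:** $k=k_0$. Over a separable closure the eigenspaces of $\beta$ are mutually orthogonal. By Galois descent and rescaling, $(q,b)=\lambda\circ(q_i,b_i)$ on $W_i$, for a space over $F$ with isometry group $\mathbf H_i(K)$. This is all that Propositions 3.1 and 7.1 require. Lemma 4.1 holds because $F1_i\subset\mathfrak h$. We determine the extensions block by block.

A block with $F=K$ is covered by Case 1 of Lemma 4.2. A symplectic block is covered by Case 3, with $E=F$ and $\xi=1$. A quadratic block with $n_i=2$ is $(M,N)$, with Lie algebra $F$. It is covered by Proposition 4.4, with $E=M$, $\xi=1$ and $\theta=\infty$.

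There remains a quadratic block with $n_i>2$ and $F\ne K$. The projections onto the hyperbolic planes and onto $L_i$ lie in $\mathfrak h$. So an extension $\gamma$ splits along them, and it is self-dual on the hyperbolic planes. For $v$ and $w$ in different summands, the element $X=b_i(v,\cdot)w+b_i(w,\cdot)v$ of $\mathfrak h$ satisfies
$$\|X\|_\gamma=\gamma(v)+\gamma(w),\qquad\|X\|_\alpha=\alpha(v)+\alpha(w).$$
Hence $\gamma-\alpha$ is constant on each summand, and any two of these constants add up to zero. They vanish on the hyperbolic planes, so $\gamma=\alpha$. By Lemma 2.2 this is an MM-norm if and only if $L_i=0$, since otherwise $L_i$ has $K$-dimension at least four.

In the symplectic case the only extension of $x$ is thus $\alpha_x$. In the orthogonal case the non-symplectic parts of the proofs of Theorems 5.1 and 6.1 apply. The blocks with $n_i=2$ play the role of the blocks of degree one, and the critical blocks with $F_i=k$ play that of the defective ones. q.e.d.

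We do not treat inseparable $\beta$ or degenerate polar forms in characteristic two.

## 9. Summary of the main theorems

**Theorem 9.1.** *Let $k_0$ be a finite extension of $\mathbb Q_2$, and let $\mathbf G$, $\beta$ and $\mathbf H$ be as in Assumption 1.1.*

1. *There is an injective, affine, toral and $\mathbf H(k_0)$-equivariant map $\mathfrak B^1(\mathbf H,k_0)\to\mathfrak B^1(\mathbf G,k_0)$ which respects the filtrations up to a shift by $\nu(2)$. No smaller constant works for all $(\mathbf G,\beta)$.*
2. *A CLF-map exists if and only if* (S) *holds, for symplectic $\sigma$, or* (O) *holds, for orthogonal or unitary $\sigma$. It can then be chosen injective, affine, toral and $\mathbf H(k_0)$-equivariant.*
3. *Suppose a CLF-map exists. Affine $\mathrm Z(\mathbf H^0(k_0))$-equivariant CLF-maps fail to be unique up to translation exactly when $\sigma$ is symplectic and some critical block has $\delta_i<\nu(2)$ with $F_i$ splitting $D$.*

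This combines Theorems 3.2, 5.1 and 6.1 with Proposition 7.1. Uniqueness under the CLF-property alone is described by Theorem 6.2, and characteristic two by Theorem 8.1.
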